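\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\F}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Cum}{\operatorname{Cum}}\newcommand{\dv}{\operatorname{div}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title{The hyperuniformity exponent of point processes:\\
minimax rates and Gaussian fluctuations beyond $\alpha<d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

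\begin{document}
\maketitle

\begin{abstract}
We consider a stationary point process whose structure factor satisfies
$S(k)\sim t|k|^\alpha$ at the origin, and the problem of recovering $\alpha$ from one
realization in $[-R,R]^d$. Mastrilli, B{\l}aszczyszyn and Lavancier obtained the rate
$1/\log R$ from a central limit theorem that requires $\alpha<d$ and Brillinger mixing.
We determine the optimal rate, with no restriction on $\alpha$ or $d$. If the relative
error in the power law is $O(|k|^\beta)$, the minimax rate is
$R^{-d\beta/(2\beta+\max(d,2\alpha))}$. It is attained under Brillinger mixing up to
order four, and mixing up to any higher finite order does not improve it. We also prove
the central limit theorem for $\alpha\ge d$ when correlations decay fast, by deducing
sum rules of all orders from the structure factor alone. A counterexample shows that
Brillinger mixing does not suffice, and that our decay condition is sharp at $\alpha=d=2$.
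\end{abstract}

\section{Introduction}

A stationary point process of $\R^d$ is hyperuniform when its number variance in a large
ball is of smaller order than the volume \cite{TS}. In the Fourier domain, its structure
factor $S$ vanishes at the origin, typically like $t|k|^\alpha$. The exponent $\alpha$
measures how strongly large-scale fluctuations are suppressed. In applications it must
often be inferred from a single pattern, observed in a window $[-R,R]^d$.

Mastrilli, B{\l}aszczyszyn and Lavancier \cite{MBL} estimate $\alpha$ from the wavelet
transforms $\sum_x f(x/R^j)$, $0<j<1$. Their main theorem is a joint central limit theorem
for these transforms, for Brillinger mixing processes with $\alpha<d$. It shows that the
error of their estimator is of order $1/\log R$. For $\alpha\ge d$, they prove consistency
only by assuming that the transforms have a limit law with no atom at zero.

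The main contribution of the present paper is the optimal rate for this problem. If
$S(k)=t|k|^\alpha(1+O(|k|^\beta))$, we show that it is
\begin{equation}\label{rate}
\varepsilon_R(\alpha):=R^{-\frac{d\beta}{2\beta+\max(d,\,2\alpha)}}.
\end{equation}
The upper bound (Theorem~\ref{thm:upper}) holds for every $\alpha\ge0$ and uses cumulants
up to order four only. Without any assumption on the remainder, it still gives an error
$o(1/\log R)$. The matching lower bound (Theorem~\ref{thm:lower}) holds at every
$\alpha>0$, in every dimension, and under Brillinger mixing up to any fixed order.

Our second contribution concerns the central limit theorem itself. Its restriction
$\alpha<d$ cannot simply be removed (Proposition~\ref{prop:counter}). It can be removed
when the cumulant measures decay fast (Theorem~\ref{thm:clt}). In particular, exponential
decay of correlations implies asymptotic normality of smooth linear statistics, with no
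lower bound on their variance (Corollary~\ref{cor:exp}).

\smallskip
Previous statistical works include tests of hyperuniformity \cite{KLH,Bj} and the minimax
estimation of $S$ over H\"older classes, in absolute error, by Mastrilli \cite{Ma2}. They
give no rate for $\alpha$. For Gaussian time series, Giraitis, Robinson and Samarov
\cite{GRS} found the optimal rate $n^{-\beta/(2\beta+1)}$ for the memory parameter. We
borrow their idea of bending the power law below a critical frequency. Averaging squared
wavelet coefficients over translations is also classical for time series \cite{AV,MRT}.
The rate \eqref{rate} is the analogue of theirs when $\alpha\le d/2$, and is strictly
slower when $\alpha>d/2$.

General central limit theorems based on decay of correlations \cite{NS12,BYY} ask the
variance to grow like a power of the scale, which here means $\alpha<d$. Beyond this range,
particular models have been treated, such as the zeros of the Gaussian entire function
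\cite{ST,NS11}, the Ginibre process \cite{RV} and perturbed lattices \cite{Ma1}, for which
non-Gaussian limits also occur. The closest general result is that of Krishnapur and
Yogeshwaran \cite{KY}. It allows bounded or vanishing variance, but assumes integral
identities for the higher-order correlations. Such identities are known as sum rules in
the theory of charged fluids \cite{Martin}. Zhu and Guo \cite{ZG} recently proved sum rules
for the Gaussian zeros, from cutoff statistics of vanishing variance. We show that the
charge and multipole sum rules follow, in any dimension, from the bound
$S(k)=O(|k|^\alpha)$.

\smallskip
The change of regime in \eqref{rate} has the following origin. The relative variance of an
empirical wavelet variance at scale $r$ has a Gaussian part, of order $r^d/R^d$, and a
fourth-cumulant part, of order at most $r^{2\alpha}/R^d$. The second part cannot be
avoided: the amplitude of the fluctuations at scale $r$ may vary slowly in space, while the
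cumulant measures stay bounded. To turn this into a lower bound, we show that any bounded
random field with integrable cumulants can be encoded in a point process with the same
low-frequency spectrum. The encoding uses clusters with prescribed moments, as in
\cite{GJT,LK}, and a randomized rounding inspired by dithered quantization \cite{WLVW}.

\smallskip
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:results} states the results
and what they leave open. All proofs are in Section~\ref{sec:proofs}, and the Appendix
lists the facts on cumulants that we use.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notations}
We write $\F[f](k)=(2\pi)^{-d/2}\int f(x)e^{ik\cdot x}dx$, and
$\widehat\mu(k)=\int e^{-ik\cdot x}\mu(dx)$ for a finite signed measure or an integrable
function $\mu$. The total mass of $|\mu|$ is $\|\mu\|$, and $\TV$ is the total variation
distance. Test functions are real. We set $[x]_\tau=\max(-\tau,\min(x,\tau))$ and
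$\Lambda_R=[-R,R]^d$. A quantity is \emph{negligible} if it is $O(R^{-n})$ for every $n$.
The constants $c,C>0$ may change from line to line and never depend on $R$ or on a scale $r$.

\subsection{Hyperuniform point processes}
For a point process $\Phi$, let $\Phi(f)=\sum_{x\in\Phi}f(x)$ and
$\Phi_R=\Phi\cap\Lambda_R$. The next two assumptions are those of \cite{MBL}.

\begin{assumption}\label{A1}
$\Phi$ is simple and stationary, with intensity $1$, and has a pair correlation function
$g$ with $g-1\in L^1(\R^d)$.
\end{assumption}

The structure factor $S=1+\widehat{g-1}$ is then bounded and continuous, and
\begin{equation}\label{cov}
\Cov(\Phi(f_1),\Phi(f_2))=\int\F[f_1](k)\overline{\F[f_2](k)}\,S(k)\,dk .
\end{equation}

\begin{assumption}\label{A2}
$S(k)\sim t|k|^\alpha$ as $k\to0$, for some $t>0$ and $\alpha=\alpha(\Phi)\ge0$.
\end{assumption}

Both assumptions together give $S(k)\le C|k|^\alpha$ on $\R^d$. The reduced cumulant
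measure $c_m$, on $(\R^d)^{m-1}$, is defined by
\begin{equation}\label{cum}
\Cum(\Phi(f_1),\dots,\Phi(f_m))=\iint f_1(x+y_1)\cdots f_{m-1}(x+y_{m-1})f_m(x)\,dx\,c_m(dy).
\end{equation}
We call $\Phi$ \emph{Brillinger mixing up to order $M$} if it has local moments of order $M$
and $\|c_m\|<\infty$ for $2\le m\le M$. It is \emph{Brillinger mixing} if this holds for all $M$.

\begin{definition}
For $M\ge4$, $\beta>0$ and $L\ge1$, the class $\mathcal P(M,\beta,L)$ consists of the
processes satisfying Assumption~\ref{A1} such that $\|c_m\|\le L$ for $2\le m\le M$ and, for
some $t\in[1/L,L]$ and $\alpha\in[0,L]$,
\[
|S(k)-t|k|^\alpha|\le L|k|^{\alpha+\beta},\qquad |k|\le1 .
\]
\end{definition}

\section{Estimating the hyperuniformity exponent}\label{sec:results}

\subsection{Fluctuations of truncated wavelet transforms}
For a Schwartz function $f$, a scale $r\ge1$ and a location $x$, let
\[
T(f,r,x)=\sum_{y\in\Phi_R}f\Big(\frac{y-x}{r}\Big).
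\]
For $\alpha<d$, the conclusion of the next theorem holds under Brillinger mixing alone;
this is \cite[Theorem~3.9]{MBL}. The proof is in Section~\ref{pf:clt}.

\begin{theorem}\label{thm:clt}
Let $\Phi$ be Brillinger mixing and satisfy Assumptions~\ref{A1} and~\ref{A2}. Suppose
that either
\begin{itemize}
\item[(a)] $\alpha=d$ and $|c_m|(\{|y|>s\})=o(s^{-d})$ as $s\to\infty$, for every $m$; or
\item[(b)] $\alpha\ge0$ is arbitrary and $\int|y|^n|c_m|(dy)<\infty$ for all $m$ and $n$.
\end{itemize}
Let $J\subset(0,1)$ be finite, and let $(f_i)_{i\in I}$ be finitely many Schwartz functions
with zero integral. Then
$\big(R^{(\alpha-d)j/2}\,T(f_i,R^j,0)\big)_{i\in I,j\in J}$ converges in law to a centered
Gaussian vector with covariances
\[
\mathbf 1_{j_1=j_2}\,t\int\F[f_{i_1}](k)\overline{\F[f_{i_2}](k)}\,|k|^\alpha dk .
\]
\end{theorem}

Condition (b) holds for the Ginibre process and for the Gaussian zeros. Under this
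condition, even the power law can be dispensed with.

\begin{corollary}\label{cor:exp}
Let $\Phi$ satisfy Assumption~\ref{A1} and the moment condition in (b). Suppose that $S$
does not vanish to infinite order at $0$, which is automatic if $|c_2|$ has an exponential
moment. Then, for every Schwartz function $f\ne0$, the statistic $\Phi(f(\cdot/r))$,
centered and divided by its standard deviation, converges in law to $N(0,1)$ as $r\to\infty$.
\end{corollary}

The next result, proved in Section~\ref{pf:counter}, shows that $o$ cannot be replaced by
$O$ in (a).

\begin{proposition}\label{prop:counter}
There is a Brillinger mixing process in $\R^2$ satisfying Assumptions~\ref{A1} and~\ref{A2}
with $\alpha=2$, and $|c_m|(\{|y|>s\})=O(s^{-2})$ for every $m$, with the following
property. For every $j\in(0,1)$ and every Schwartz function $f\neq0$ with zero integral,
$T(f,R^j,0)$ has no Gaussian subsequential limit.
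\end{proposition}

\subsection{A rate-optimal estimator}
Our estimator does not rely on Gaussian fluctuations. Fix a Schwartz function $f\ne0$ with
zero integral, and set
\[
\widehat V(r)=R^{-d}\int_{\Lambda_{R/2}}T(f,r,x)^2dx,\qquad
\widehat\alpha(r,r')=d-\frac{\log\big(\widehat V(r')/\widehat V(r)\big)}{\log(r'/r)},
\]
with $\widehat\alpha(r,r')=0$ if $\widehat V(r)\widehat V(r')=0$. The right scale depends on
$\alpha$, so we first compute a pilot estimate.

\begin{definition}
Let $r_0=e^{\sqrt{\log R}}$ and $\widetilde\alpha=\max(0,\widehat\alpha(r_0,2r_0))$. We define
\begin{align*}
\widehat\alpha_*&=\widehat\alpha(R^{1/\hat n},R^{2/\hat n}),
&\hat n&=4+\lceil4\widetilde\alpha/d\rceil,\\
\widehat\alpha_\beta&=\widehat\alpha(2^{\hat\jmath},2^{\hat\jmath+1}),
&\hat\jmath&=\Big\lfloor\frac{d\log_2R}{2\beta+\max(d,2\widetilde\alpha)}\Big\rfloor .
\end{align*}
\end{definition}

The following theorem is proved in Section~\ref{pf:upper}.

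\begin{theorem}\label{thm:upper}
\begin{itemize}
\item[(i)] Let $\Phi$ satisfy Assumptions~\ref{A1} and~\ref{A2}, with any $\alpha\ge0$, and
be Brillinger mixing up to order $4$. Then $\log(R)(\widehat\alpha_*-\alpha)\to0$ in probability.
\item[(ii)] For all $\beta>0$ and $L\ge1$, with $\varepsilon_R$ given by \eqref{rate},
\[
\lim_{u\to\infty}\ \limsup_{R\to\infty}\ \sup_{\Phi\in\mathcal P(4,\beta,L)}
\PP\big(|\widehat\alpha_\beta-\alpha(\Phi)|>u\,\varepsilon_R(\alpha(\Phi))\big)=0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
The proof also gives $\varepsilon_R(\widetilde\alpha)/\varepsilon_R(\alpha)\to1$ in
probability, uniformly on $\mathcal P(4,\beta,L)$. Hence, for any $u_R\to\infty$, the interval
$\widehat\alpha_\beta\pm u_R\,\varepsilon_R(\widetilde\alpha)$ covers $\alpha$ with
probability tending to one, uniformly on this class.
\end{remark}

\subsection{Minimax lower bound}
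The rate \eqref{rate} cannot be improved, even if $\alpha$ is known to lie in a small
interval. The proof occupies Sections~\ref{pf:encode} and~\ref{pf:lower}.

\begin{theorem}\label{thm:lower}
Let $d\ge1$, $\alpha_0>0$, $\beta>0$ and $M\ge4$. There exist $L$ and $c>0$ such that, for
every $\epsilon>0$,
\[
\liminf_{R\to\infty}\ \inf_{\widehat\alpha}\
\sup_{\substack{\Phi\in\mathcal P(M,\beta,L)\\|\alpha(\Phi)-\alpha_0|\le\epsilon}}
\PP\big(|\widehat\alpha-\alpha(\Phi)|\ge c\,\varepsilon_R(\alpha(\Phi))\big)\ge\frac14,
\]
where the infimum runs over all measurable functions of $\Phi_R$.
\end{theorem}

\begin{remark}
Some questions remain open. The lower bound holds for each finite $M$, with $L$ depending on
$M$; we do not prove it for processes that are Brillinger mixing of all orders at once. The
estimator $\widehat\alpha_\beta$ uses $\beta$, and we give no limit law for it. Finally,
condition (b) makes $S$ smooth and hence $\alpha$ an even integer. Theorem~\ref{thm:clt}
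therefore does not cover models with slowly decaying correlations, such as the sine process.
\end{remark}

\section{Proofs of the results of Section~\ref{sec:results}}\label{sec:proofs}

\subsection{Sum rules and the central limit theorem}\label{pf:clt}

\begin{lemma}\label{lem:sum}
Let $\Phi$ be Brillinger mixing and satisfy Assumption~\ref{A1}, with $S(k)=O(|k|^\alpha)$.
Let $m\ge3$, and let $b\in\mathbb N^d$ satisfy $|b|:=\sum b_l<\alpha/2$ and
$\int|y|^{|b|}|c_m|(dy)<\infty$. Then, for $1\le a<m$,
\[
\int y_a^{\,b}\,G(y)\,c_m(dy)=0
\]
whenever $G$ does not depend on $y_a$ and the integral converges absolutely.
\end{lemma}

\begin{proof}
By symmetry we take $a=1$. Fix continuous compactly supported functions $g_2,\dots,g_m$,
and let $X_l(x)=\Phi(g_l(\cdot-x))$. The expression of cumulants through moments shows that,
for every square integrable $X$,
\[
\Cum(X,X_2(x),\dots,X_m(x))=\E[XQ(x)],
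\]
where $Q(x)$ is a fixed polynomial in the $X_l(x)$. Taking $X=1$ gives $\E Q(x)=0$.

The field $Q$ is stationary. By (C1) of the Appendix, $\Cov(Q(0),Q(x))$ is a finite sum of
products of cumulants. Each product contains a cumulant involving both the $X_l(0)$ and the
$X_l(x)$. That factor is integrable in $x$ by \eqref{cum}, and the others are bounded.
Hence $\Var\int wQ\le C\|w\|_2^2$ for every test function $w$.

By \eqref{cum}, $\Cov(\Phi(f),Q(x))=\int f(x+v)\mu(dv)$, where the finite measure $\mu$ is
given by
\[
\int\varphi\,d\mu=\iint\varphi(u+y_1)g_2(u+y_2)\cdots g_{m-1}(u+y_{m-1})g_m(u)\,du\,c_m(dy).
\]
We apply the Cauchy--Schwarz inequality to $\Phi(f)$ and $\int wQ$, and take the supremum
over $\|w\|_2\le1$. With \eqref{cov} and Plancherel's theorem, this gives
\[
\int|\F[f]|^2|\widehat\mu|^2\le C\int|\F[f]|^2S\qquad\text{for all Schwartz }f.
\]
Both $|\widehat\mu|^2$ and $S$ are even and continuous, so $|\widehat\mu|^2\le CS$. Thus
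$\widehat\mu(k)=o(|k|^{|b|})$. Since $\mu$ has a moment of order $|b|$, the Taylor
polynomial of $\widehat\mu$ of degree $|b|$ vanishes, and so $\int v^b\mu(dv)=0$.

Letting $g_m$ tend to $\delta_0$, we get $\int y_1^b\prod_{1<l<m}g_l(y_l)\,c_m(dy)=0$.
The image of $y_1^b\,c_m(dy)$ under the projection that forgets $y_1$ is therefore the zero measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Since $j<1$, the difference between $T(f,R^j,0)$ and $\Phi(f(\cdot/R^j))$ is negligible in
$L^1(\PP)$. We thus study the centered variables $X(f,r)=r^{(\alpha-d)/2}\Phi(f(\cdot/r))$.
By \eqref{cov},
\[
\Cov(X(f_1,r),X(f_2,r'))=(rr')^{\frac{\alpha+d}2}\int\F[f_1](rk)\overline{\F[f_2](r'k)}S(k)\,dk .
\]
For $r=r'\to\infty$, this tends to the announced limit by dominated convergence. For $r<r'$,
it is $O((r/r')^{(\alpha+d)/2})$. By the Cram\'er--Wold device, multilinearity and (C3), it
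remains to show that
\[
\kappa:=\Cum(X(f_1,r_1),\dots,X(f_m,r_m))\to0
\]
for all large $m$, when $r:=\min_ar_a\to\infty$. We may assume that $r_m=r$.

Let $p=1$ in case (a) and $p=\lceil\alpha/2\rceil$ in case (b). Let $\Delta_a(x,y_a)$ be
$f_a((x+y_a)/r_a)$ minus its Taylor polynomial in $y_a$ of degree $p-1$. We have
$p-1<\alpha/2$. So Lemma~\ref{lem:sum}, applied for fixed $x$ and successively for
$a=1,\dots,m-1$, turns \eqref{cum} into
\[
\kappa=\prod_{a\le m}r_a^{\frac{\alpha-d}2}\iint\prod_{a<m}\Delta_a(x,y_a)\,f_m(x/r)\,dx\,c_m(dy).
\]
In case (b), $|\Delta_a|\le C|y|^pr_a^{-\alpha/2}$. Hence
\[
|\kappa|\le Cr^{d+\alpha/2}\prod_{a\le m}r_a^{-d/2}\le Cr^{d+\alpha/2-md/2},
\]
which tends to $0$ for $m>2+\alpha/d$. In case (a), $|\Delta_a|\le C\min(1,|y|/r)$. Hence
\[
|\kappa|\le Cr^d\int\min(1,|y|/r)^{m-1}|c_m|(dy)
=C'\int_0^1u^{m-2-d}\,(ur)^d|c_m|(\{|y|>ur\})\,du,
\]
which tends to $0$ for $m>d+1$ by dominated convergence.
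\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
The function $S$ is smooth. Let $P\ge0$ be its first non-zero homogeneous Taylor term at
$0$, and let $\alpha$ be its degree. Then $S(k)\le C|k|^\alpha$, and
$r^{\alpha-d}\Var\Phi(f(\cdot/r))\to\int|\F[f]|^2P>0$. The cumulant bound of case (b) used
only $S(k)\le C|k|^\alpha$, so (C3) applies. If $|c_2|$ has an exponential moment, then $S$
is analytic and tends to $1$ at infinity, so it cannot vanish to infinite order.
\end{proof}

\subsection{The counterexample}\label{pf:counter}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $\Phi_0$ be the zero set of the Gaussian entire function, which has intensity $1/\pi$.
Its structure factor $S_0$ is $O(|k|^4)$ \cite{NS11}, and its reduced cumulant measures have
moments of all orders \cite{NS12,BYY}. Let
\[
\Phi=\{x+\zeta_x,\ x-\zeta_x:\ x\in\Phi_0\},
\]
where the $\zeta_x$ are i.i.d.\ with density $\pi^{-1}(1+|y|^2)^{-2}$. A dilation, which we
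ignore, makes the intensity equal to $1$.

Pairs of points of $\Phi$ have a density. By (C2), $|c_m|$ is dominated by finitely many
measures, each obtained from the variation of a cumulant measure of $\Phi_0$ by displacing
coordinates with copies of $\pm\zeta$. Since $\PP(|\zeta|>s)=(1+s^2)^{-1}$, the process $\Phi$
is Brillinger mixing with tails $O(s^{-2})$. Conditioning on $\Phi_0$ gives
\[
S(k)=2(\E\cos k\cdot\zeta)^2S_0(k)+2\Var(\cos k\cdot\zeta).
\]
Here $\E(1-\cos k\cdot\zeta)=O(|k|^2\log(1/|k|))$, while
$\E(1-\cos k\cdot\zeta)^2\sim\pi^{-1}|k|^2\int(1-\cos y_1)^2|y|^{-4}dy$. So $\alpha=2$.

Let $r=R^j$ and $X_r=\Phi(f(\cdot/r))-\E[\Phi(f(\cdot/r))\mid\Phi_0]$. The subtracted term
is centered, with variance at most $4\Var\Phi_0(f(\cdot/r))=O(r^{-2})$. It is thus enough to
study $X_r$. Put $D(x,y)=f(x+y)+f(x-y)-2f(x)$, which is bounded and satisfies
$\|D(\cdot,y)\|_2\le C\min(1,|y|^2)$. Given $\Phi_0$, the $q$-th cumulant of $X_r$, for
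$q\ge2$, is $\Phi_0(g_q)$, where $g_q(x)$ is the $q$-th cumulant of $D_x:=D(x/r,\zeta/r)$.
For $q\in\{2,4\}$, monotone convergence gives
\[
\int\E D_x^q\,dx=\iint\frac{r^4D(x,y)^q}{\pi(1+r^2|y|^2)^2}\,dx\,dy\ \longrightarrow\
I_q:=\iint\frac{D(x,y)^q}{\pi|y|^4}\,dx\,dy\in(0,\infty).
\]
Moreover $g_q(x)=\E D_x^q+O((\E|D_x|)^2)$, and
\[
\int(\E|D_x|)^2dx\le r^2\big(\E\|D(\cdot,\zeta/r)\|_2\big)^2=O(r^{-2}\log^2r).
\]
Consequently $\E X_r^2\to I_2/\pi$, and
\[
\E X_r^4=3\E[\Phi_0(g_2)^2]+\E\Phi_0(g_4)\ge3(\E X_r^2)^2+I_4/\pi+o(1).
\]
Finally, $|g_q(x)|\le C_q\E D_x^2$, so each $g_q$ is bounded in $L^1\cap L^\infty$ uniformly
in $r$. As $\Phi_0$ is Brillinger mixing, $\E X_r^6$ is bounded. Every limit in law of $X_r$
therefore has positive variance and a positive fourth cumulant.
\end{proof}

\subsection{Upper bounds}\label{pf:upper}
Let $V(r)=\Var\Phi(f(\cdot/r))=r^d\int|\F[f](k)|^2S(k/r)\,dk$.

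\begin{lemma}\label{lem:var}
Under the assumptions of Theorem~\ref{thm:upper}(i), for $\epsilon>0$ and $1\le r\le R^{1-\epsilon}$,
\[
\E\big[(\widehat V(r)-V(r))^2\big]\le C\,r^{2(d-\alpha)}\,\frac{r^{\max(d,2\alpha)}}{R^d}.
\]
The constant $C$ is uniform on $\mathcal P(4,\beta,L)$.
\end{lemma}

\begin{proof}
Let $X(x)=\Phi(f((\cdot-x)/r))$. The number of points in a unit cube has a bounded fourth
moment. Summing over unit cubes, we see that $X(x)$ is $O(r^d)$ in $L^4(\PP)$, and that
$X(x)-T(f,r,x)$ is negligible in $L^4(\PP)$, uniformly for $x\in\Lambda_{R/2}$. So we may
replace $T$ by $X$ in $\widehat V(r)$, which then has mean $V(r)$. Since $X$ is centered and
stationary, the variance is at most
\[
R^{-d}\int\Big(2\Cov(X(0),X(x))^2+|\Cum(X(0),X(0),X(x),X(x))|\Big)dx .
\]
By Plancherel's theorem, the first term integrates to
$2(2\pi)^dr^{4d}\int|\F[f](rk)|^4S(k)^2dk\le Cr^{3d-2\alpha}$. By \eqref{cum} and the
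Cauchy--Schwarz inequality, the second integrates to at most
$\|c_4\|\,\|f(\cdot/r)\|_2^4\le Cr^{2d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $K_\alpha=t\int|\F[f](k)|^2|k|^\alpha dk>0$.

(i) By dominated convergence, $r^{\alpha-d}V(r)\to K_\alpha$. By Lemma~\ref{lem:var},
$r^{\alpha-d}\widehat V(r)\to K_\alpha$ in probability whenever $r\to\infty$,
$r\le\sqrt R$ and $r^{2\alpha}=o(R^d)$. In particular $\widetilde\alpha\to\alpha$. With
probability tending to one, $\hat n$ therefore belongs to a fixed finite set of integers
$n\ge4$ with $n>4\alpha/d$. For each such $n$, both scales $R^{1/n}$ and $R^{2/n}$ meet the
conditions above, so $\log(R)(\widehat\alpha(R^{1/n},R^{2/n})-\alpha)\to0$ in probability.

(ii) All bounds below are uniform on the class. There, $K_\alpha$ is bounded below and
$|S(k)-t|k|^\alpha|\le C|k|^{\alpha+\beta}$ on $\R^d$. Hence
$r^{\alpha-d}V(r)=K_\alpha+O(r^{-\beta})$. By Lemma~\ref{lem:var} and Chebyshev's inequality,
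\begin{equation}\label{biasvar}
\widehat\alpha(r,2r)-\alpha=O_\PP\Big(r^{-\beta}+\big(r^{\max(d,2\alpha)}R^{-d}\big)^{1/2}\Big)
\end{equation}
for deterministic $r\le R^{1-\epsilon}$, provided that the bound tends to $0$. At $r=r_0$
this gives $\widetilde\alpha-\alpha=o_\PP(1/\log R)$. Let $j^*$ be defined like
$\hat\jmath$, with $\alpha$ in place of $\widetilde\alpha$. Then $|\hat\jmath-j^*|\le1$ with
probability tending to one. For each of the three scales $r=2^j$, $|j-j^*|\le1$, the
right-hand side of \eqref{biasvar} is $O_\PP(\varepsilon_R(\alpha))$.
\end{proof}

\subsection{Encoding a random field in a point process}\label{pf:encode}
Fix $M\ge4$. A random field $Y$ on $\R^d$ is \emph{$B$-admissible} if it is stationary,
centered and continuous, if $|Y|\le B$, and if
\[
\int|\Cum(Y(y_1),\dots,Y(y_{m-1}),Y(0))|\,dy\le B,\qquad2\le m\le M .
\]
Let $S_Y(k)=\int e^{-ik\cdot y}\Cov(Y(y),Y(0))\,dy$. For a point process of intensity
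$\lambda$, the structure factor is $S=\widehat c_2/\lambda$.

\begin{proposition}\label{prop:encode}
Let $p\ge2$ be an integer and $B>0$. There are constants $\lambda\ge1$ and $C$ with the
following property. To each $B$-admissible field $Y$ one can associate a simple stationary
point process $\Phi$ of intensity $\lambda$, having a pair correlation function, such that:
\begin{itemize}
\item[(i)] $\|c_m\|\le C$ for $2\le m\le M$;
\item[(ii)] $|\lambda S(k)-S_Y(k)|\le C|k|^p$ for $|k|\le1$;
\item[(iii)] the law of $\Phi_R$ is the image of the law of $Y|_{\Lambda_{R+C}}$ under a
Markov kernel that is the same for all $Y$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\mu\simeq\nu$ when two compactly supported signed measures give the same integral to
every polynomial of degree less than $p$.

\smallskip\noindent\emph{Step 1: clusters.}
Let $\mathcal D=\{0,\dots,p+1\}^d$, $K=|\mathcal D|$ and
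$\mu_y=\sum_{v\in\mathcal D}\delta_{y+v}$. A polynomial of degree less than $p$ whose gradient
vanishes at all but two points of $\mathcal D$ is constant. So the map sending $K$ points to
their moments of degrees $1,\dots,p-1$ is a submersion at $\mathcal D$, even when any two
points are frozen. By the implicit function theorem, its level sets near $\mathcal D$ are
smoothly parametrized by a fixed ball, and their projections on any two points are submersions.

Draw the parameter uniformly in this ball. For each signed measure $\nu$ of mass $K$ whose
moments are close enough to those of $\mu_0$, we obtain a random set of $K$ points near
$\mathcal D$. It is almost surely $\simeq\nu$, and each pair of its points has a density.
We call it a \emph{$\nu$-cluster}. When $\nu$ is close to $\mu_s$, we use the same
construction with origin at $s$.

\smallskip\noindent\emph{Step 2: nodes.}
Take a unit Poisson process on $\R^d\times(0,\infty)$, independent of $Y$. The last
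coordinate is a time, and the points carry i.i.d.\ uniform ranks. Call a point a
\emph{candidate} if it is the earliest one in some open unit ball of $\R^d$. Candidacy depends
only on the points within distance $2$, and has probability at most $Ce^{-c\tau}$ for a point
of time $\tau$. Keep a candidate if no kept candidate of smaller rank lies within distance $1$.

The status of a candidate is determined by the chains of candidates issued from it, with steps
at most $1$ and decreasing ranks. From a chain that travels a distance $\ell$, extract a
subsequence by jumping from the current point to the successor of the last point within
distance $5$ of it. This gives $n\ge\ell/6-1$ candidates, pairwise more than $5$ apart, with
steps at most $6$. By the Mecke formula, the expected number of such sequences with
decreasing ranks, starting in a fixed ball, is at most $C^n/n!$. So the kept set is well
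defined, and
\begin{equation}\label{stab}
\begin{minipage}{0.8\textwidth}
outside an event of probability at most $Ce^{-\ell}$, its restriction to a ball of fixed
radius agrees with a function of the Poisson points within distance $\ell$ of that ball.
\end{minipage}
\end{equation}
Kept points are more than $1$ apart, and every location is within $2$ of one of them.

Scale the kept set by $\omega/2$, for a small constant $\omega$, and call the result $\Xi$.
Its points are the \emph{nodes}. The Voronoi cell $\mathcal V_s$ of a node $s$ lies within
distance $\omega$ of $s$ and has volume at least $c\omega^d$. Put
\[
\bar\mu_s=|\mathcal V_s|^{-1}\int_{\mathcal V_s}\mu_y\,dy,\qquad\text{so that}\qquad
\sum_s|\mathcal V_s|\,\bar\mu_s=K\,\mathrm{Leb}.
\]
For each ordered pair of distinct nodes with $|s-s'|\le2\omega$, draw $M+1$ parallel arcs from
$s$ to $s'$. The resulting graph is connected and has bounded degrees. For $\omega$ small,
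Step~1 applies to all the measures $\bar\mu_s+\theta(\bar\mu_s-\bar\mu_{s'})$, $0\le\theta\le1$.

The map $P\mapsto(y\mapsto\int P\,d\mu_y)$ is an automorphism of the space of polynomials of
degree less than $p$. For $\omega$ small, equivalence of norms on this space thus gives
$|P(y)|\le C\max_{|s-y|\le1}|\int P\,d\bar\mu_s|$. By duality, there are bounded coefficients
$\ell(y,s)$, vanishing for $|s-y|>1$, with
\[
\sum_s\ell(y,s)\,\bar\mu_s\simeq\delta_y .
\]
We choose those of least Euclidean norm. We now fix $\omega$ and, for a large constant $N$, set
\[
w_s=N|\mathcal V_s|+\int Y(y)\,\ell(y,s)\,dy .
\]

\smallskip\noindent\emph{Step 3: rounding.}
For a function $\theta$ on the arcs, let $\dv\theta(s)$ be the sum of $\theta$ over the arcs
entering $s$ minus its sum over the arcs leaving $s$. This defines a continuous homomorphism
$(\R/\Z)^{\rm arcs}\to(\R/\Z)^\Xi$. Its dual sends a finitely supported $g:\Xi\to\Z$ to its
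gradient, equal to $g(s')-g(s)$ on the arcs from $s$ to $s'$. The dual is injective, because
the graph is connected and infinite. Hence $\dv$ is onto.

Given $(\Xi,Y)$, draw $\theta$ from the Haar probability on the coset
$\{\dv\theta=-w\bmod1\}$, and take representatives in $[0,1)$. For a finitely supported integer
function $n$ on the arcs,
\begin{equation}\label{haar}
\E\big[e^{2\pi i\langle n,\theta\rangle}\mid\Xi,Y\big]=
\begin{cases}e^{-2\pi i\langle g,w\rangle}&\text{if $n$ is the gradient of some such $g$},\\
0&\text{otherwise.}\end{cases}
\end{equation}
A non-zero gradient is non-zero on at least $M+1$ arcs. Therefore, \emph{given $(\Xi,Y)$, any
$M$ of the variables $\theta$ are independent and uniform}.

The numbers $N_s=w_s+\dv\theta(s)$ are bounded integers. For $N$ large, $N_s$ exceeds the
number $n_s$ of arcs leaving $s$. Given $\mathcal G=\sigma(\Xi,Y,\theta)$, let $\Phi$ be the
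union of the following independent clusters:
\begin{itemize}
\item for each node $s$, $N_s-n_s$ copies of the $\bar\mu_s$-cluster;
\item for each arc $e$ from $s$ to $s'$, one $\nu_e$-cluster, where
$\nu_e=\bar\mu_s+\theta_e(\bar\mu_s-\bar\mu_{s'})$.
\end{itemize}
The construction commutes with translations, so $\Phi$ is stationary. By Step~1, it is simple
and has a pair correlation function. The arc clusters compensate the rounding exactly:
\begin{equation}\label{balance}
\sum_s(N_s-n_s)\bar\mu_s+\sum_e\nu_e=\sum_sw_s\bar\mu_s
=NK\,\mathrm{Leb}+\int Y(y)\sum_s\ell(y,s)\bar\mu_s\,dy .
\end{equation}

\smallskip\noindent\emph{Step 4: proof of (iii).}
Given $\Xi$, the law of $\Phi_R$ involves only the $w_s$ with $s\in\Lambda_{R+C}$ and the
$\theta_e$ on arcs touching these nodes. Suppose that the gradient of a finitely supported $g$
lives on these arcs. A node outside a slightly larger cube is joined to infinity by a path
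avoiding them: follow the Voronoi cells along an outgoing ray. So $g$ vanishes at such a node.
By \eqref{haar}, the conditional law of these $\theta_e$ depends on $w$ only in the larger cube.

\smallskip\noindent\emph{Step 5: proof of (i).}
Let $\gamma_q(\nu)$ be the $q$-th cumulant measure of a $\nu$-cluster. The $q$-th cumulant
measure of $\Phi$ given $\mathcal G$ is
\[
\Gamma_q=\sum_s(N_s-n_s)\gamma_q(\bar\mu_s)+\sum_e\gamma_q(\nu_e).
\]
By (C2), the cumulant measures of $\Phi$ of order at most $M$ are sums of joint cumulants of at
most $M$ of the $\Gamma_q$. Since $N_s$ is affine in $\theta$, each $\Gamma_q$ is a sum of terms
that involve at most one $\theta_e$. By Step~3, we may therefore compute these joint cumulants
as if the $\theta_e$ were i.i.d.\ uniform marks on the arcs, independent of $Y$.

Spreading the terms attached to a node over its Voronoi cell, we write
\begin{equation}\label{AB}
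\Gamma_q=\int\big(A_q(y)+Y(y)B_q(y)\big)\,dy .
\end{equation}
Here $A_q(y)$ and $B_q(y)$ are signed measures of bounded total variation. They are supported
within distance $C$ of $(y,\dots,y)$, and determined by the marked graph within distance $C$ of $y$.

A joint cumulant of such measures at $y_1,\dots,y_n$, $n\le M$, has total variation at most
$Ce^{-c\operatorname{diam}(y_1,\dots,y_n)}$. Indeed, the points split into two groups at distance
at least $\operatorname{diam}/n$. By \eqref{stab}, the measures can be modified on an event of
exponentially small probability so that the two groups become independent.

Now expand a joint cumulant of the integrands in \eqref{AB} by (C1), using the independence of
$Y$ and the marked graph. Each term is bounded by a product of cumulants of $Y$, on disjoint
blocks of indices, and of factors $Ce^{-c|y_a-y_b|}$. These factors connect all the blocks and
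all the remaining indices. Keep only enough of them to form a tree, and bound the others by $C$.
Integrating from the leaves, with one $y_a$ fixed, gives a constant. This proves (i).

\smallskip\noindent\emph{Step 6: proof of (ii).}
Let $f$ be a Schwartz function with $\F[f]$ supported in the unit ball, and let
$h(y)=\sup_{|x-y|\le C}|\nabla^pf(x)|$. The Sobolev and Bernstein inequalities give
$\|h\|_2\le C\|\nabla^pf\|_2$. By Taylor's formula, a bounded measure $\simeq0$ supported near
$y$ integrates $f$ to $O(h(y))$. The moments of each cluster are $\mathcal G$-measurable, so
\[
\E\Var(\Phi(f)\mid\mathcal G)\le C\|h\|_2^2 .
\]
Next, $\gamma_1(\nu)\simeq\nu$. So \eqref{balance} shows that $\Gamma_1-NK\,\mathrm{Leb}-Y(y)dy$
has the form \eqref{AB}, with measures $A(y)\simeq0$ and $B(y)\simeq0$. Taking expectations and
dilating $f$ shows that the intensity is $\lambda=NK$. As in Step~5, the variables
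$A(y)(f)+Y(y)B(y)(f)$ have covariances at most
\[
Ch(y)h(y')\big(e^{-c|y-y'|}+|\Cov(Y(y),Y(y'))|\big).
\]
Altogether, $\Var(\Phi(f)-\int Yf)\le C\|\nabla^pf\|_2^2$. We apply the triangle inequality in
$L^2(\PP)$ and let $|\F[f]|^2$ concentrate at $\pm k$. This gives
$|\sqrt{\lambda S(k)}-\sqrt{S_Y(k)}|\le C|k|^p$, and (ii) follows since $S_Y\le B$.
\end{proof}

\subsection{Two indistinguishable fields and the lower bound}\label{pf:lower}
We may assume that $R$ is an integer. We first construct a noise that hides small smooth
perturbations and has almost no effect on low frequencies.

\begin{lemma}\label{lem:hide}
Let $p\ge1$. There are fields $H=H_R$, $B$-admissible with $B$ independent of $R$, such that
$S_H(k)\le C|k|^{2p}$ and the following holds. For smooth random fields $X,X'$, jointly
independent of $H$,
\[
\TV\big((X+H)|_{\Lambda_{2R}},(X'+H)|_{\Lambda_{2R}}\big)
\le CR^{p+d+1}\,\E\|X-X'\|_{C^{3d}(\Lambda_{3R})}+o(1).
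\]
\end{lemma}

\begin{proof}
Let $\psi_1$ be the threefold convolution of $e^{-x}\mathbf 1_{[0,1]}(x)$ with itself, and
$\psi=\psi_1^{\otimes d}$. Then $|\widehat\psi(k)|\ge c(1+|k|)^{-3d}$. Let $G$ be the
convolution of $\psi$ with Gaussian white noise; it is a continuous field. Put
$\mathsf Du=u-u(\cdot-e_1)$ and $H=\mathsf D^p[G/R]_1$. The field $[G/R]_1$ is bounded and
centered, with a fixed range of dependence. This gives admissibility and the bound on $S_H$.

For the last claim, we condition on $(X,X')$. Let $u$ be $X'-X$ times a cutoff equal to $1$ on
$\Lambda_{2R}$ and supported in $\Lambda_{3R}$. Let $v$ be
$\sum_{n\ge0}\binom{n+p-1}{n}u(\cdot-ne_1)$ times a cutoff equal to $1$ on $\Lambda_{2R+p}$ and
supported in $\Lambda_{3R}$. Then $\mathsf D^pv=X'-X$ on $\Lambda_{2R}$, and the Sobolev norm of
order $3d$ of $v$ is at most $CR^{p+d}\|X-X'\|_{C^{3d}(\Lambda_{3R})}$.

With probability $1-o(1)$ we have $|G|\le R$ on $\Lambda_{3R}$. On this event, $H=\mathsf D^pG/R$
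and $H+X'-X=\mathsf D^p(G+Rv)/R$ on $\Lambda_{2R}$. By the Cameron--Martin formula,
$\TV(G,G+Rv)$ is at most $CR$ times that Sobolev norm.
\end{proof}

\begin{proposition}\label{prop:fields}
Let $\alpha,\beta>0$ and $p\ge1$. There are $B,c,C$ such that, for $R$ large, there exist a number
$\delta\in[c\,\varepsilon_R(\alpha),C\varepsilon_R(\alpha)]$, numbers $t_0,t_1\in[1/2,1]$ and two
$B$-admissible fields $Y^0,Y^1$ with
\begin{gather*}
\big|S_{Y^i}(k)-t_i|k|^{\alpha-i\delta}\big|\le C\big(|k|^{\alpha-i\delta+\beta}+|k|^{2p}\big),
\qquad|k|\le1,\ i\in\{0,1\},\\
\TV\big(Y^0|_{\Lambda_{2R}},Y^1|_{\Lambda_{2R}}\big)\le1/2 .
\end{gather*}
\end{proposition}

\begin{proof}
\emph{Step 1: the two spectra.}
Let $r=2^{j_0}$ be the largest power of $2$ not exceeding $R^{d/(2\beta+\max(d,2\alpha))}$. Put
\[
\delta=\kappa r^{-\beta},\qquad\varrho=r^{\beta/d},\qquad\tau=\log R,
\]
where $\kappa\in(0,1)$ is a small constant. Choose a smooth radial $\chi\ge0$, supported in
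$\{1/(4M)\le|k|\le1/M\}$, with $\sum_{j\in\Z}\chi(2^jk)^2=1$ for $k\ne0$. For $j\ge0$, define
\[
F_j^0(k)=|k|^\alpha\chi(2^jk)^2,\qquad
F_j^1(k)=\begin{cases}F_j^0(k)&j<j_0,\\(r|k|)^{-\delta}F_j^0(k)&j\ge j_0,\end{cases}
\qquad\Delta_j=F_j^1-F_j^0\ge0 .
\]
Let $|k|\le1/(2M)$. Then $\sum_jF_j^0(k)=|k|^\alpha$. The ratio of $\sum_jF_j^1(k)$ to
$r^{-\delta}|k|^{\alpha-\delta}$ equals $1$ if $r|k|<1/(2M)$. Otherwise it lies between $1$ and
$(r|k|)^\delta$, and since $\delta\log r\to0$,
\[
|(r|k|)^\delta-1|\le C\delta|\log(r|k|)|\le C\delta(r|k|)^\beta\le C|k|^\beta .
\]
So it suffices to obtain $S_{Y^i}=\sum_jF_j^i+S_H$, with $t_0=1$ and $t_1=r^{-\delta}$. For
$1/(2M)\le|k|\le1$, the required estimate follows from $S_{Y^i}\le B$.

\smallskip\noindent\emph{Step 2: the fields.}
Let $j_1=j_0$ if $\alpha\le d/2$, and $j_1=\lfloor\log_2(R/\varrho)\rfloor>j_0$ if
$\alpha>d/2$. Let $j_2=\lceil A\log R\rceil$, for a large constant $A$. On the support of
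$\chi(2^j\cdot)$, for $j_0\le j<j_2$,
\begin{equation}\label{bj}
c\,\delta(j-j_0+1)\le(r|k|)^{-\delta}-1\le C\delta(j-j_0+1).
\end{equation}
In particular $F_j^0/2\le F_j^0-\tau\Delta_j\le F_j^0$ for these $j$, when $R$ is large.

Let $a[F]$ be the real function with $\widehat{a[F]}=\sqrt F$. Each $F$ used below is such that
$\sqrt{F(2^{-j}\cdot)}$ is $A_j$ times a function supported in a fixed annulus, with all
derivatives bounded uniformly in $j$ and $R$. Hence, for $|b|\le3d$ and all $n$,
\begin{equation}\label{kernel}
|\partial^ba[F](x)|\le C_nA_j\,2^{-jd}(1+2^{-j}|x|)^{-n}.
\end{equation}
We can take $A_j=2^{-j\alpha/4}$ for $F_j^0$, $F_j^1$ and $F_j^0-\tau\Delta_j$. For $\Delta_j$ with
$j_0\le j<j_2$, we can take $A_j=(\delta(j-j_0+1))^{1/2}2^{-j\alpha/2}$.

Let $W(z),W_j(z),W_j'(z)$, for $z\in\Z^d$ and $j\ge0$, be independent standard Gaussian
variables. Let $\xi_j$ and $\xi_j'$ be $[W_j]_{j+1}$ and $[W_j']_{j+1}$, normalized to have
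variance $1$. For a large constant $\gamma$, put
\[
\eta(z)=\gamma(2R+1)^{-d/2}\sum_{|u|_\infty\le R}W(z+u),\qquad
\sigma_i(z)=\big(\tau+i+[\eta(z)]_\tau\big)^{1/2}.
\]
With $U$ independent and uniform on the unit cube, write
$a\star\xi(x)=\sum_za(x-z-U)\xi(z)$. We define
\[
X^i=\sum_{j\notin[j_0,j_1)}a[F_j^i]\star\xi_j
+\sum_{j_0\le j<j_1}\Big(a[F_j^0-\tau\Delta_j]\star\xi_j+a[\Delta_j]\star(\sigma_i\xi_j')\Big),
\]
and $Y^i=X^i+H$, where $H$ is given by Lemma~\ref{lem:hide} and is independent of the rest. By
\eqref{kernel}, the fields $X^i$ are smooth and bounded uniformly in $R$. They are stationary and centered.

\smallskip\noindent\emph{Step 3: cumulants.}
A product of at most $M$ translated kernels has its spectrum in the unit ball. By Poisson
summation, its sum over a shifted copy of $\Z^d$ equals its integral. So the cumulants of $X^i$
given $U$, up to order $M$, do not depend on $U$, and they are the unconditional cumulants. The
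same identity bounds the $L^1$ norm of a reduced joint cumulant of fields $a\star\xi$ by the
product of the $\|a\|_1$ times the $\ell^1$ norm of the reduced joint cumulant of the $\xi$.

The variables $\sigma_i(z)\xi_j'(z)$ are uncorrelated, with variance $\tau+i$. This gives
$S_{X^i}=\sum_jF_j^i$. The terms built on the $\xi_j$ contribute at most
$C\sum_j(j+1)^m2^{-jm\alpha/4}$ to the norm of order $m$. It remains to treat
\[
Z=\sum_{j_0\le j<j_1}a[\Delta_j]\star(\sigma_i\xi_j'),
\]
which is present only if $\alpha>d/2$. By \eqref{kernel},
$\sum_j\|a[\Delta_j]\|_1\le C\delta^{1/2}r^{-\alpha/2}$. So the norm of order $2$ of $Z$ is
$O(\tau\delta r^{-\alpha})=o(1)$.

Since $j_0\ge c\log R$, the differences $\xi_j'-W_j'$ and $[\eta]_\tau-\eta$ are negligible in
every $L^q(\PP)$. Up to a negligible error, a joint moment of at most $M$ variables
$\sigma_i(z)\xi_j'(z)$ is therefore a sum over the pairings that match equal indices $(j,z)$. The
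term of a pairing is $\E\prod_{\rm pairs}(\tau+i+\eta(z))$. As $\eta$ is Gaussian, we read off the
cumulants, up to negligible errors:
\begin{itemize}
\item those of order $3$ and of orders $5,\dots,M$ vanish;
\item that of order $4$ is the sum, over the pairings matching equal indices, of
$\Cov(\eta(z),\eta(z'))$, where $z,z'$ are the sites of the two pairs.
\end{itemize}
The exact and the approximate cumulants both vanish when the sites have diameter larger than
$2MR$ in the supremum norm. The errors thus remain negligible after summation. Since
$\sum_z\Cov(\eta(0),\eta(z))=\gamma^2(2R+1)^d$, the norms of $Z$ of orders $3,\dots,M$ are at most
\[
C\gamma^2R^d\delta^2r^{-2\alpha}+o(1)\le C\gamma^2 ,
\]
because $R^d\le Cr^{2\beta+2\alpha}$. Hence $Y^0$ and $Y^1$ are $B$-admissible, with $B$
independent of $R$.

\smallskip\noindent\emph{Step 4: total variation.}
We modify $X^0$ and $X^1$ three times. By \eqref{kernel} and Lemma~\ref{lem:hide}, each
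modification changes the law of $Y^i|_{\Lambda_{2R}}$ by $o(1)$ in total variation.
\begin{enumerate}
\item We drop the terms with $j\ge j_2$. This is allowed once $A$ is so large that
$R^{p+d+1}\sum_{j\ge j_2}(j+1)2^{-j\alpha/4}\to0$.
\item For $j_1\le j<j_2$, we replace $\xi_j$ by $W_j$, at a negligible cost. Given $U$, the field
$a[F_j^i]\star W_j$ is Gaussian and has the law of $a[F_j^0]\star W_j^i$. Here $W_j^0=W_j$, and
$W_j^1$ is a centered stationary Gaussian field on $\Z^d$ with spectral density $1+b_j$, where
$b_j(k)=(r|k|)^{-\delta}-1$ on the support of $\chi(2^j\cdot)$ and $b_j=0$ elsewhere. We use this
second form.
\item In $a[F_j^0]\star W_j^i$ and in $a[\Delta_j]\star(\sigma_i\xi_j')$, we keep only the sites of
$Q_j=\Z^d\cap\Lambda_{3R+2^j\varrho}$. The cost is negligible, as $\varrho$ is of the order of a
positive power of $R$.
\end{enumerate}
For $j<j_1$ and $\alpha>d/2$ we have $Q_j\subset\Lambda_{4R}$. The two modified fields are now the
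same function of $\sigma_i|_{\Lambda_{4R}}$, of the $W_j^i|_{Q_j}$, and of independent variables
whose law does not depend on $i$.

Outside an event of negligible probability, $\sigma_i^2=\tau+i+\eta$ on $\Lambda_{4R}$. There,
$\eta+1$ is obtained from $\eta$ by adding $\gamma^{-1}(2R+1)^{-d/2}$ to $W$ on $\Lambda_{5R}$. The
Kullback--Leibler divergence of this shift is at most $5^d/(2\gamma^2)$.

The covariance matrix of $W_j^1|_{Q_j}$ is the identity plus a non-negative Toeplitz matrix. The
squared Hilbert--Schmidt norm of the latter is at most $|Q_j|\int b_j^2$. Since
$x-\log(1+x)\le x^2/2$ for $x\ge0$, \eqref{bj} bounds the sum of the divergences of the
$W_j^1|_{Q_j}$ from the $W_j^0|_{Q_j}$ by
\[
C\delta^2\sum_{j_1\le j<j_2}(j-j_0+1)^2\big((R/2^j)^d+\varrho^d\big).
\]
We have $\delta^2\varrho^d\log^3R\to0$. If $\alpha>d/2$, then $R/2^{j_1}\le2\varrho$ and the sum
tends to $0$. If $\alpha\le d/2$, it is at most $C\delta^2(R/r)^d+o(1)\le C\kappa^2+o(1)$. We choose
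$\gamma$ large and $\kappa$ small, and conclude by Pinsker's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix an integer $p\ge\max(2,\alpha_0+\beta)$. Apply Proposition~\ref{prop:fields} with
$\alpha=\alpha_0$, encode the two fields by Proposition~\ref{prop:encode}, and dilate by
$\lambda^{1/d}\ge1$. We obtain processes $\Phi^0,\Phi^1\in\mathcal P(M,\beta,L)$, with $L$
independent of $R$, whose exponents are $\alpha_0$ and $\alpha_0-\delta$. By
Proposition~\ref{prop:encode}(iii), $\TV(\Phi_R^0,\Phi_R^1)\le1/2$ for $R$ large. Any estimator
therefore errs by at least $\delta/2$, with probability at least $1/4$, under one of the two
laws. Finally, $\delta\to0$ and
$\delta\ge c\,\varepsilon_R(\alpha_0)\ge c\,\varepsilon_R(\alpha_0-\delta)$.
\end{proof}

\section*{Appendix: Cumulants and Brillinger mixing}
For a simple stationary process, $c_m$ is a finite sum of images of the reduced factorial
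cumulant measures of orders at most $m$ under diagonal embeddings, and this relation can be
inverted. Our definition of Brillinger mixing is thus equivalent to the one in \cite{MBL}. We use
three classical results, for variables having all the moments involved.
\begin{itemize}
\item[(C1)] \cite{LS} The joint cumulant of several products of random variables is a sum over the
partitions of the set of all their factors that connect all the products. The term of a partition
is the product of the joint cumulants of its blocks.
\item[(C2)] \cite{Br} For any $\sigma$-field $\mathcal G$, with $\pi$ running over the partitions
of $\{1,\dots,m\}$,
\[
\Cum(X_1,\dots,X_m)=\sum_\pi\Cum\big(\Cum(X_a,\ a\in B\mid\mathcal G),\ B\in\pi\big).
\]
\item[(C3)] \cite[Theorem~1]{Ja} If $\E X_n\to0$, $\Var X_n\to\sigma^2$, and the $m$-th cumulant of
$X_n$ tends to $0$ for every large enough $m$, then $X_n$ converges in law to $N(0,\sigma^2)$.
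\end{itemize}

\end{document}
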